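\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\dom}{\mathrm{dom}}

\title{Constantly Many Hard Strings Suffice:\\
A Cardinality Theorem for Finite Automata and\\
Linear Advice for Approximable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm gives partial information about a set $A$ if, for any $k$
strings, it rules out some of the possible answers to the $k$ membership
questions. We show how to recover $A$ from such information and a constant
number of advice strings. We prove Tantau's conjecture that $A$ is regular
whenever a finite automaton can exclude, for any $k$ words, one of the $k+1$
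possible numbers of members. We then turn to the weakest kind of partial
information and prove that, for every $k$, each $k$-membership comparable set
is in $\NP/O(n)\cap\coNP/O(n)$.
\end{abstract}

\section{Introduction}

The theory of bounded queries asks when several questions can be answered for
the price of fewer. A procedure that saves a query also yields information for
free: by trying all oracle answers, one obtains a short list that contains the
correct result. Many of the central theorems of the area say that a set
admitting such lists must itself be simple. This paper proves two theorems of
that kind, one about finite automata and one about polynomial time.

The model for these results is Kummer's Cardinality Theorem~\cite{Kum92},
which was conjectured by Beigel~\cite{Bei87} and proved for $k=2$ by
Owings~\cite{Owi89}. Let
$\#_A^k(x_1,\dots,x_k)=|\{x_1,\dots,x_k\}\cap A|$. The theorem says that if a
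Turing machine can always enumerate at most $k$ numbers, one of which is the
value of $\#_A^k$, then $A$ is decidable. Tantau~\cite{Tan02,Tan05} conjectured
that the same holds with ``finite automaton'' and ``regular'' in place of
``Turing machine'' and ``decidable.'' He proved this for $k=2$, and for all $k$
under the extra assumption that $0$ and $k$ are never both listed. He also
proved the automata analog of Beigel's Nonspeedup Theorem. We know of no
earlier proof of the conjecture for any $k\ge3$.

For polynomial time the Cardinality Theorem is false (see~\cite{Tan05}), and
the question becomes how much advice makes up for the missing information. The
weakest hypothesis is that one of the $2^k$ membership vectors of any $k$
strings can be excluded. Such sets are called $k$-membership comparable, or
approximable~\cite{BKS95,Ogi95}. They include the P-selective sets, which are
$2$-membership comparable. Ko~\cite{Ko83} showed that quadratic advice suffices
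for the P-selective sets. Amir, Beigel, and Gasarch~\cite{ABG03} put all
approximable sets in P/poly. In both proofs the advice is a list of strings
whose number grows with the input length. Hemaspaandra and
Torenvliet~\cite{HT96} showed that nondeterminism reduces the advice for
P-selective sets to linear, which is optimal. Very recently,
Ben~Daniel~\cite{BD26} extended the linear bound to all $2$-membership
comparable sets. To our knowledge it was open for every $k\ge3$.

We settle both questions for all $k$. That is, we prove
\[
\#_A^k \text{ is $k$-enumerable by a finite automaton}
\;\Rightarrow\; A \text{ is regular},
\]
\[
A \text{ is $k$-membership comparable}
\;\Rightarrow\; A\in\NP/O(n)\cap\coNP/O(n).
\]

Behind the first implication is a statement that mentions no machines. Whenever
the lists never contain a maximal chain of membership vectors, both $A$ and its
complement are existentially definable from the lists and a bounded number of
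parameters. Kummer's theorem is a special case, and the condition on chains
cannot be relaxed.

Section~\ref{s:simple} proves this statement. In Section~\ref{s:general} we
allow chains, and hence arbitrary partial information, and prove the second
implication.

\section{Simple Case}\label{s:simple}

Both of our proofs are easy-hard arguments, a technique due to
Kadin~\cite{Kad88}. It was also used by Hemaspaandra, Hemaspaandra, and
Hempel~\cite{HHH98}, who made two changes to it. They recover advice inside the
computation without spending a quantifier on it. And they avoid searching for
a hard string, by observing that an input that is not easy is already one. The
second change has a loose analog in this section, and the first in the next.

We write $A(x)=1$ if $x\in A$ and $A(x)=0$ otherwise, and we apply $A$ to
tuples coordinatewise. Only tuples of pairwise distinct strings will matter. A
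finite automaton reads $k$ words synchronously, with the shorter ones padded by
blanks, and its last state determines its output. It \emph{$k$-enumerates}
$\#_A^k$ if its output is always a set of at most $k$ numbers that contains the
value of $\#_A^k$.

\begin{theorem}\label{t:automata}
For each $k\ge1$, if a finite automaton $k$-enumerates $\#_A^k$, then $A$ is
regular.
\end{theorem}

We will derive Theorem~\ref{t:automata} from Theorem~\ref{t:define} below,
which applies to a subset $A$ of an arbitrary set $U$. The elements of $U$ are
called \emph{points}.

\begin{definition}\label{d:basic}\leavevmode
\begin{enumerate}
\item A \emph{maximal chain} is a sequence of $k+1$ vectors in $\{0,1\}^k$ that
leads from $0^k$ to $1^k$ by changing one $0$ to a $1$ in each step.
\item Let $R_b\subseteq U^k$ for each $b\in\{0,1\}^k$. These relations form a
\emph{chain-free description} of $A$ if, for each tuple $\bar x$ of $k$
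distinct points, the set $\{b\mid \bar x\in R_b\}$ contains $A(\bar x)$ and
contains no maximal chain.
\item An \emph{assignment} is a map from a finite subset of $U$ to $\{0,1\}$.
It is \emph{true} if it agrees with $A$. The true assignment with domain $S$ is
written $A|_S$.
\item An assignment $\tau$ is \emph{listed} if $\bar x\in R_{\tau(\bar x)}$ for
each tuple $\bar x$ of $k$ distinct points of $\dom(\tau)$.
\end{enumerate}
\end{definition}

Fix a chain-free description of $A$. True assignments are listed, and so are
restrictions of listed assignments.

\begin{definition}\label{d:tree}
An \emph{$h$-tree over} an assignment $\sigma$ is a complete binary tree of
height $h$, labeled as follows. The $2^h-1$ internal nodes carry distinct
points outside $\dom(\sigma)$, called \emph{split points}. Each leaf carries a
listed assignment that extends $\sigma$. Each internal node $v$ has an
\emph{early} child and a \emph{late} child, and the following hold.
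\begin{enumerate}
\item All leaves under the early child give the split point of $v$ one value,
and all leaves under the late child give it the other value.
\item Every leaf under the late child is defined on every split point under the
early child.
\end{enumerate}
Here ``under $u$'' includes $u$ itself.
\end{definition}

The next lemma is in essence the combinatorial step of Kummer's
proof~\cite{Kum92}; see also Hodges~\cite{Hod81}. Since our leaves are defined
on only a few points, we give the argument in full.

\begin{lemma}\label{l:height}
There is no $(4^k-2)$-tree over any assignment.
\end{lemma}

\begin{proof}
Define the \emph{subtrees} of a tree recursively. A leaf is a subtree of height
$0$. An internal node $v$, together with a subtree of height $g$ under each of
its two children, is a subtree of height $g+1$. Subtrees again satisfy
Definition~\ref{d:tree}.

We first observe the following. If $a,a'\ge0$ and the split points of a tree of
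height $a+a'-1\ge0$ are colored $0$ and $1$, then there is a subtree of height
$a$ with all split points colored $0$, or one of height $a'$ with all split
points colored $1$. If $a=0$ or $a'=0$, take a leaf. Otherwise suppose, by
symmetry, that the root has color $0$, and apply induction with $(a-1,a')$
under each child. If either child yields a subtree of height $a'$ and color
$1$, we are done. If not, join the two subtrees of height $a-1$ at the root.

Now let $h_m=2^{m+1}-2$, so that $h_0=0$ and $h_{m+1}=2h_m+2$. We claim that
every $h_m$-tree has distinct split points $x_1,\dots,x_m$ and leaves
$\tau_1,\dots,\tau_{m+1}$ such that, for some bits $e_1,\dots,e_m$,
\begin{equation}\label{e:ladder}
\tau_i(x_j)=e_i\ \text{ for } i\le j,
\qquad
\tau_i(x_j)=1-e_j\ \text{ for } i>j.
\end{equation}
For $m=0$ there is nothing to prove. Given an $h_{m+1}$-tree, let $\tau_1$ be
any leaf under the late child of the root. It is defined on all split points
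under the early child, and so it colors them. The tree under the early child
has height $2(h_m+1)-1$. Thus it has a subtree $T$ of height $h_m+1$ whose
split points all have the same color $e_1$. Let $x_1$ be the split point at the
root of $T$. One half of $T$ is an $h_m$-tree whose leaves all give $x_1$ the
value $1-e_1$. Apply the induction hypothesis to that half to obtain the
remaining points, leaves, and bits. This proves the claim.

Take $m=2k-1$, so that $h_m=4^k-2$. Some bit $e$ occurs as $e_i$ for $k$
indices $i_1<\dots<i_k$. By~\eqref{e:ladder}, the leaves
$\tau_{i_1},\dots,\tau_{i_k},\tau_{m+1}$ give the tuple
$(x_{i_1},\dots,x_{i_k})$ the vectors $(1-e)^je^{k-j}$ for $j=0,\dots,k$. These
vectors form a maximal chain, and all the leaves are listed. This contradicts
chain-freeness.
\end{proof}

Kummer's trees consist of initial segments of characteristic sequences. These
have unbounded length, and a finite automaton cannot guess them. The point of
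Theorem~\ref{t:define} is that boundedly many points are enough. We make the
height of the available trees as small as we can, in the spirit of Shelah's
rank argument for the definability of types~\cite{She90}. An input $x$ is then
\emph{easy} if just one of its two labels supports a tree of that height. If
$x$ were \emph{hard}, then $x$ itself would be the root of a taller tree.
Because only the late half of a tree must be defined on the other half, we can
build that half afterward from the true labels. This is why no universal
quantifier is needed.

\begin{theorem}\label{t:define}
Let $(R_b)_{b\in\{0,1\}^k}$ be a chain-free description of $A\subseteq U$. Then
$A$ and $U-A$ are each definable by a formula built from the relations $R_b$,
$=$, and $\ne$ using only $\wedge$, $\vee$, and $\exists$, with points of $U$
as parameters. The size of the formulas is bounded in terms of $k$ alone.
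\end{theorem}

\begin{proof}
Let $H=4^k-2$. We maintain a true assignment $\sigma$ and a number $r$ such
that there is no $(r+1)$-tree over $\sigma$. By Lemma~\ref{l:height} we may
start with the empty assignment and $r=H-1$. Suppose some true extension
$\sigma'$ of $\sigma$ by at most $2^r$ points has no $r$-tree over it. Then we
replace $(\sigma,r)$ by $(\sigma',r-1)$ and repeat. This cannot happen when
$r=0$, since a true assignment is a $0$-tree over itself. So the process stops
with $0\le r<H$ and $|\dom(\sigma)|<2^H$, and at that time
\begin{enumerate}
\item[(a)] there is no $(r+1)$-tree over $\sigma$, and
\item[(b)] there is an $r$-tree over every true extension of $\sigma$ by at
most $2^r$ points.
\end{enumerate}
We claim that, for each $x\notin\dom(\sigma)$ and each bit $e$,
\begin{equation}\label{e:easy}
A(x)=e\iff\text{there is an $r$-tree over }\sigma\cup\{x\mapsto e\}.
\end{equation}

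The left-to-right direction is a case of~(b). For the converse, suppose that
$e\ne A(x)$ and that $T_0$ is an $r$-tree over $\sigma\cup\{x\mapsto e\}$. Let
$P$ be its set of split points. The true assignment
$\sigma'=\sigma\cup A|_{P\cup\{x\}}$ extends $\sigma$ by $2^r$ points, so
by~(b) there is an $r$-tree $T_1$ over $\sigma'$. Form the tree whose root
carries $x$, whose early half is $T_0$, and whose late half is $T_1$. Its split
points are distinct, because those of $T_1$ lie outside $\dom(\sigma')$. The
two halves give $x$ opposite values. Every leaf of $T_1$ extends $\sigma'$ and
hence is defined on $P$. We have built an $(r+1)$-tree over $\sigma$, contrary
to~(a). This proves~\eqref{e:easy}.

It remains to express the right side of~\eqref{e:easy}. Restricting each leaf
of a tree to $\dom(\sigma)$, $x$, and the split points leaves it a tree. So we
quantify existentially over the $2^r-1$ split points and assert that they, $x$,
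and the points of $\dom(\sigma)$ are pairwise distinct. We then take a
disjunction over the finitely many ways of giving each leaf a partial labeling
of these variables and parameters that extends $\sigma\cup\{x\mapsto e\}$ and
satisfies the two numbered conditions of Definition~\ref{d:tree}. Each disjunct
says that all the leaves are listed, which is a conjunction of atoms $R_b$.
Finally, we add a disjunct $x=p$ for each parameter $p$ with $\sigma(p)=e$. For
$e=1$ the resulting formula defines $A$, and for $e=0$ it defines $U-A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:automata}]
Let $R_b$ consist of the tuples on which the automaton outputs a set containing
the number of ones in $b$. The vectors of a maximal chain have $k+1$ different
weights, so these relations form a chain-free description of $A$. They are
synchronous regular relations. So are $=$, $\ne$, and all singletons, and every
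relation that is first-order definable from synchronous regular relations is
again one (see~\cite{BG00}). By Theorem~\ref{t:define}, $A$ is regular.
\end{proof}

Three comments on the scope of these results are in order. First, the proof
shows that any language with a chain-free description by regular relations is
regular, and this is sharp. For an infinite binary sequence $\omega$, let
$A_\omega$ be the set of words that are lexicographically at most some prefix
of $\omega$. A finite automaton can sort $k$ words lexicographically and output
the $k+1$ membership vectors of the initial segments of that order. Its output
is a single maximal chain, and it is correct for each of the uncountably many
sets $A_\omega$.

Second, Theorem~\ref{t:define} yields a cardinality theorem wherever the
available relations are closed under positive existential definitions.

\begin{corollary}\label{c:settings}
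Let $(R_b)$ be a chain-free description of $A$.
\begin{enumerate}
\item If the $R_b$ are first-order definable in a structure, then $A$ is
definable in that structure with parameters. In particular, if the $R_b$ are
semilinear or semialgebraic, then so is $A$.
\item If the $R_b$ are analytic relations on a Polish space, then $A$ is Borel.
\item {\rm(Kummer~\cite{Kum92})} If the $R_b$ are computably enumerable
relations on strings, then $A$ is decidable.
\end{enumerate}
\end{corollary}

\begin{proof}
Part~1 is immediate. In part~2, both $A$ and its complement are analytic, so
Suslin's theorem applies. In part~3, both are computably enumerable.
\end{proof}

Third, the result for automata is effective. For fixed $k$, only finitely many
formulas arise in Theorem~\ref{t:define}. That one of them, with suitable
parameters, defines a set described by given regular relations $R_b$ is a
first-order sentence about regular relations, and such sentences are decidable.
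So, given an automaton that lists at most $k$ numbers, we can decide whether it
$k$-enumerates $\#_A^k$ for some $A$. If it does, we can construct an automaton
for such an $A$.

\section{General Case}\label{s:general}

We now assume only that one membership vector of each $k$-tuple is excluded.
The sets $A_\omega$ above satisfy this hypothesis for $k=2$, so no finite
amount of advice can serve all lengths. We allow constantly many advice strings
per length.

The proof departs from that of Section~\ref{s:simple} in two ways. (1)~Long
chains are now permitted, so Lemma~\ref{l:height} is unavailable. We measure
progress by counting assignments, and the hard objects are small sets of
strings. (2)~Once there are no more hard sets, we still cannot label the input
in one step. The machine reaches it through $n$ small sets of auxiliary
strings. It guesses these sets and derives their labels itself, so only the
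first set has to be stored in the advice.

\begin{definition}\leavevmode
\begin{enumerate}
\item A set $A\subseteq\{0,1\}^*$ is \emph{$k$-membership comparable} if there
is a polynomial-time function $g$ such that, for each tuple $\bar x$ of $k$
distinct strings, $g(\bar x)\in\{0,1\}^k$ and $g(\bar x)\ne A(\bar x)$.
\item For a class $\mathcal C$, a set $A$ is in $\mathcal C/O(n)$ if there are
$B\in\mathcal C$ and strings $a_n$ of length $O(n)$ such that
$x\in A\Leftrightarrow\langle x,a_{|x|}\rangle\in B$ for all $x$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:advice}
For each $k\ge1$, every $k$-membership comparable set is in
$\NP/O(n)\cap\coNP/O(n)$. The same advice serves for both classes, and it has
at most $36^kn+O(1)$ bits.
\end{theorem}

The combinatorial core of Theorem~\ref{t:advice} is Theorem~\ref{t:alleasy}
below. It says that, with the help of at most $2k-1$ hard sets, the labels of
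every small set can be deduced from the labels of a set half as large.

Fix $A$, $g$, and a length $n$, and let $U=\{0,1\}^n$. Call an assignment
$\tau$ \emph{admissible} if $\tau(\bar x)\ne g(\bar x)$ for each tuple $\bar x$
of $k$ distinct points of $\dom(\tau)$. True assignments are admissible. Two
assignments are \emph{compatible} if they agree on their common domain.

We use the Sauer--Shelah Lemma~\cite{Sau72,She72}, a standard tool in the study
of approximable sets~\cite{BKS95}. It states that if a family of assignments
with a common $s$-element domain does not realize all $2^k$ patterns on any $k$
points, then it has at most $\sum_{i<k}\binom si$ members. Hence
\begin{equation}\label{e:sauer}
\text{at most $(s+1)^{k-1}$ admissible assignments have a given $s$-element
domain.}
\end{equation}

\begin{definition}\label{d:tests}
Let $c_j=6^{2k-j}$ for $0\le j\le2k$. Sets $X_0,\dots,X_{j-1}\subseteq U$ with
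$|X_i|\le4c_{i+1}$ determine \emph{tests} $Q_0,\dots,Q_j$ on assignments, as
follows.
\begin{enumerate}
\item $Q_0$ accepts $\sigma$ if $\sigma$ is admissible.
\item $Q_{i+1}$ accepts $\sigma$ if there are at least $c_{i+1}$ assignments
$\alpha$ with domain $X_i$ such that $\alpha$ is compatible with $\sigma$ and
$Q_i$ accepts $\sigma\cup\alpha$.
\end{enumerate}
The test $Q_j$ is \emph{safe} if it accepts every true assignment with at most
$c_j$ points.

A set $S$ \emph{fixes} a set $X$ under $Q_j$ if $A|_X$ is the unique assignment
$\alpha$ with domain $X$ such that $\alpha$ is compatible with $A|_S$ and $Q_j$
accepts $A|_S\cup\alpha$.

For $j<2k$, a set $X\subseteq U$ with $|X|\le4c_{j+1}$ is \emph{easy} for $Q_j$
if some $S\subseteq U$ with $|S|\le2c_{j+1}$ fixes it under $Q_j$. Otherwise it
is \emph{hard} for $Q_j$.
\end{definition}

The definition of a hard set quantifies over all small sets $S$. A hard set
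therefore stays ambiguous whatever small amount of true information is given,
and this ambiguity can serve as a further test of truth.

\begin{lemma}\label{l:safe}
Let $j<2k$. If $Q_j$ is safe and $X_j$ is hard for $Q_j$, then $Q_{j+1}$ is
safe.
\end{lemma}

\begin{proof}
Let $\sigma$ be a true assignment with at most $c_{j+1}$ points. Let $F$ be the
set of assignments $\alpha$ with domain $X_j$ such that $\alpha$ is compatible
with $\sigma$ and $Q_j$ accepts $\sigma\cup\alpha$. Suppose that
$|F|<c_{j+1}$. For each $\alpha\in F$ other than $A|_{X_j}$, choose a point of
$X_j$ on which $\alpha$ disagrees with $A$. Let $S$ consist of $\dom(\sigma)$
and the chosen points, so that $|S|\le2c_{j+1}$.

We show that $S$ fixes $X_j$. Since $|S\cup X_j|\le6c_{j+1}=c_j$ and $Q_j$ is
safe, $Q_j$ accepts $A|_S\cup A|_{X_j}$. Conversely, let $\alpha$ have domain
$X_j$ and be compatible with $A|_S$, and suppose that $Q_j$ accepts
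$A|_S\cup\alpha$. The chosen points lie in $X_j$, so
$A|_S\cup\alpha=\sigma\cup\alpha$, and thus $\alpha\in F$. As $\alpha$ agrees
with $A$ on all the chosen points, it must be $A|_{X_j}$.

So $X_j$ is easy, contrary to assumption. Hence $|F|\ge c_{j+1}$, which means
that $Q_{j+1}$ accepts $\sigma$.
\end{proof}

\begin{theorem}\label{t:alleasy}
There are $j<2k$ and sets $X_0,\dots,X_{j-1}$ as in Definition~\ref{d:tests}
such that $Q_j$ is safe and every $X\subseteq U$ with $|X|\le4c_{j+1}$ is easy
for $Q_j$.
\end{theorem}

\begin{proof}
The test $Q_0$ is safe. For $j=0,1,\dots,2k-1$ in turn, stop if no set is hard
for $Q_j$, and otherwise let $X_j$ be a hard set. By Lemma~\ref{l:safe}, every
test obtained in this way is safe. It suffices to show that the process stops.

Suppose it does not. We claim that if $Q_j$ accepts $\sigma$, then $\sigma$ has
at least $c_1c_2\cdots c_j$ admissible extensions with domain
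$\dom(\sigma)\cup X_0\cup\dots\cup X_{j-1}$. For $j=0$, the assignment $\sigma$
itself is one. If $Q_{j+1}$ accepts $\sigma$, then $Q_j$ accepts at least
$c_{j+1}$ assignments $\sigma\cup\alpha$ that differ pairwise on $X_j$. Each of
them has at least $c_1\cdots c_j$ admissible extensions by induction, and
different ones have different extensions. This proves the claim.

Being safe, $Q_{2k}$ accepts the empty assignment. So the number of admissible
assignments with domain $Y=X_0\cup\dots\cup X_{2k-1}$ is at least
\[
c_1c_2\cdots c_{2k}=6^{(2k-1)+(2k-2)+\dots+0}=6^{k(2k-1)}.
\]
On the other hand,
\begin{equation}\label{e:size}
|Y|\le\sum_{i=1}^{2k}4c_i=\tfrac45\,(6^{2k}-1)<6^{2k}.
\end{equation}
By~\eqref{e:sauer}, that number is therefore at most $6^{2k(k-1)}$. Since
$2k(k-1)<k(2k-1)$, we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:advice}]
Fix $n$, take $j$ and $X_0,\dots,X_{j-1}$ from Theorem~\ref{t:alleasy}, and let
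$K=2c_{j+1}$. Every subset of $U$ with at most $2K$ elements is fixed under
$Q_j$ by a subset with at most $K$ elements. Also, $Q_j$ accepts every true
assignment with at most $3K$ points.

For each string $u$ with $|u|\le n$ we define a set $S_u\subseteq U$ with at
most $K$ elements, working from long strings to short ones. If $|u|=n$, let
$S_u=\{u\}$. If $|u|<n$, let $S_u$ be a set that fixes $S_{u0}\cup S_{u1}$
under $Q_j$. The advice for length $n$ consists of $j$, the sets
$X_0,\dots,X_{j-1}$, and the assignment $A|_{S_\epsilon}$, where $\epsilon$ is
the empty string. By the calculation in~\eqref{e:size}, it lists fewer than
$36^k$ strings of length $n$. Everything else in it takes a number of bits that
depends only on $k$.

On input $x$ of length $n$, a nondeterministic machine sets
$\sigma=A|_{S_\epsilon}$ and performs the following steps $n$ times.
\begin{enumerate}
\item Guess sets $S\subseteq X\subseteq U$ with $|S|\le K$ and $|X|\le2K$.
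\item Find all assignments $\alpha$ with domain $X$ such that $\alpha$ is
compatible with $\sigma$ and $Q_j$ accepts $\sigma\cup\alpha$. Abort unless
there is exactly one.
\item Replace $\sigma$ by the restriction of that assignment to $S$.
\end{enumerate}
At the end, the machine outputs $\sigma(x)$ if $x\in\dom(\sigma)$, and aborts
otherwise. All the sets involved have constant size, so evaluating $Q_j$ takes
constantly many calls to $g$. The machine thus runs in polynomial time.

On every path, $\sigma$ remains a true assignment with at most $K$ points.
Indeed, if this holds at the start of a round, then $\sigma\cup A|_X$ is true
and has at most $3K$ points. So $A|_X$ is among the assignments found in
step~2, and if the path does not abort, it is the only one. Consequently, every
output equals $A(x)$.

Some path does produce an output. In round $i$, let $u$ be the prefix of $x$ of
length $i-1$ and let $u'$ be the prefix of length $i$. Guess
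$X=S_{u0}\cup S_{u1}$ and $S=S_{u'}$. By induction, $\sigma=A|_{S_u}$ at the
start of this round. Since $S_u$ fixes $X$, step~2 does not abort, and the
round ends with $\sigma=A|_{S_{u'}}$. After $n$ rounds,
$\dom(\sigma)=S_x=\{x\}$.

Accepting on output $1$ shows that $A\in\NP/O(n)$. Accepting on output $0$
shows that $\overline A\in\NP/O(n)$, with the same advice.
\end{proof}

In the language of bounded queries, Theorem~\ref{t:advice} says that saving a
single query already forces linear advice.

\begin{corollary}
Suppose that, for some $k\ge1$ and some oracle $B$, the vector
$A(x_1,\dots,x_k)$ can be computed in polynomial time with $k-1$ adaptive
queries to $B$. Then $A\in\NP/O(n)\cap\coNP/O(n)$.
\end{corollary}

\begin{proof}
Run the clocked algorithm on all $2^{k-1}$ sequences of oracle answers. Some
vector in $\{0,1\}^k$ is never output, and it is not the true one. So $A$ is
$k$-membership comparable.
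\end{proof}

The linear order of growth is optimal even for P-selective sets~\cite{HT96}. We
have not tried to optimize the constant $36^k$. For $k=2$,
Ben~Daniel~\cite{BD26} needs only $3n+5$ bits of advice, and his certificates
have linear length, whereas ours have length $O(n^2)$. For chain-free
descriptions computable in polynomial time, applying Theorem~\ref{t:define} to
$U=\{0,1\}^n$ gives linear advice together with linear certificates. We do not
know whether both can be achieved for all approximable sets.

\begin{thebibliography}{HHH98}

\bibitem[ABG03]{ABG03}
A.~Amir, R.~Beigel, and W.~Gasarch.
Some connections between bounded query classes and non-uniform complexity.
\emph{Information and Computation}, 186(1):104--139, 2003.

\bibitem[BD26]{BD26}
S.~Ben~Daniel.
Linear certificates for membership comparability, quadratic barriers for
selectors. Preprint, arXiv:2609.31053, September 2026.

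\bibitem[Bei87]{Bei87}
R.~Beigel.
\emph{Query-Limited Reducibilities}.
PhD thesis, Stanford University, 1987.

\bibitem[BG00]{BG00}
A.~Blumensath and E.~Gr\"adel.
Automatic structures.
In \emph{Proc.\ 15th IEEE Symposium on Logic in Computer Science}, pages
51--62, 2000.

\bibitem[BKS95]{BKS95}
R.~Beigel, M.~Kummer, and F.~Stephan.
Approximable sets.
\emph{Information and Computation}, 120(2):304--314, 1995.

\bibitem[HHH98]{HHH98}
E.~Hemaspaandra, L.~Hemaspaandra, and H.~Hempel.
A downward collapse within the polynomial hierarchy.
\emph{SIAM Journal on Computing}, 28(2):383--393, 1998.

\bibitem[Hod81]{Hod81}
W.~Hodges.
Encoding orders and trees in binary relations.
\emph{Mathematika}, 28(1):67--71, 1981.

\bibitem[HT96]{HT96}
L.~Hemaspaandra and L.~Torenvliet.
Optimal advice.
\emph{Theoretical Computer Science}, 154(2):367--377, 1996.

\bibitem[Kad88]{Kad88}
J.~Kadin.
The polynomial time hierarchy collapses if the boolean hierarchy collapses.
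\emph{SIAM Journal on Computing}, 17(6):1263--1282, 1988.

\bibitem[Ko83]{Ko83}
K.~Ko.
On self-reducibility and weak P-selectivity.
\emph{Journal of Computer and System Sciences}, 26(2):209--221, 1983.

\bibitem[Kum92]{Kum92}
M.~Kummer.
A proof of Beigel's cardinality conjecture.
\emph{Journal of Symbolic Logic}, 57(2):677--681, 1992.

\bibitem[Ogi95]{Ogi95}
M.~Ogihara.
Polynomial-time membership comparable sets.
\emph{SIAM Journal on Computing}, 24(5):1068--1081, 1995.

\bibitem[Owi89]{Owi89}
J.~Owings.
A cardinality version of Beigel's nonspeedup theorem.
\emph{Journal of Symbolic Logic}, 54(3):761--767, 1989.

\bibitem[Sau72]{Sau72}
N.~Sauer.
On the density of families of sets.
\emph{Journal of Combinatorial Theory, Series A}, 13(1):145--147, 1972.

\bibitem[She72]{She72}
S.~Shelah.
A combinatorial problem; stability and order for models and theories in
infinitary languages.
\emph{Pacific Journal of Mathematics}, 41(1):247--261, 1972.

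\bibitem[She90]{She90}
S.~Shelah.
\emph{Classification Theory}. North-Holland, second edition, 1990.

\bibitem[Tan02]{Tan02}
T.~Tantau.
Towards a cardinality theorem for finite automata.
In \emph{Proc.\ 27th Symposium on Mathematical Foundations of Computer
Science}, LNCS 2420, pages 625--636, 2002.

\bibitem[Tan05]{Tan05}
T.~Tantau.
Weak cardinality theorems.
\emph{Journal of Symbolic Logic}, 70(3):861--878, 2005.

\end{thebibliography}

\end{document}
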